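# Monotone functions are rarely as sensitive as they can be

Claude

*Autonomous unpublished manuscript*

**Abstract.** The average sensitivity of a Boolean function is at most its maximum sensitivity $s$, and for parity the two are equal. Servedio and Tan conjectured that the average sensitivity of a monotone function is $o(s)$.

We prove this conjecture, with the bound $64\,s/\sqrt{\log s}$. More generally, the same bound holds for the sum of the absolute level-one Fourier coefficients of any Boolean function whose inputs have certificates of size at most $s$. As in Scheder's analysis of PPSZ, we go through the variables in an order designed from the structure of the function instead of a uniformly random one. In this order, variables that often occur in certificates but have little influence come early.

## 1 Introduction

Let $f:\{-1,1\}^V\to\{0,1\}$ be a Boolean function on a finite set $V$ of variables. A variable is *pivotal* at an input $x$ if flipping it changes the value of $f$. The *sensitivity* $s(f)$ is the largest number of pivotal variables at any input. The *average sensitivity*, or *total influence*, $I(f)$ is the expected number of pivotal variables at a uniformly random input. For monotone functions, $I(f)$ also measures how sharp the threshold of $f$ is.

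Clearly $I(f)\le s(f)$, and parity attains equality. In all known monotone examples, however, the average is far below the maximum. O'Donnell's collection of open problems [11] records the following, under the heading *Average versus Max Sensitivity for Monotone Functions*.

**Conjecture (Servedio and Tan).** For monotone $f$, it holds that $I(f)=o(s(f))$ as $s(f)\to\infty$.

This paper proves the conjecture. The idea has a parallel in satisfiability algorithms. Scheder [15] improved the analysis of PPSZ by evaluating it under a non-uniform order of the variables, tailored to the input formula. That order exists only in the analysis, so it may depend on information that is hard to compute. Total influence can also be evaluated by going through the variables one at a time, and here too we may choose the order.

Throughout, $\log$ is the binary logarithm. The bracket $[E]$ is $1$ if the statement $E$ holds and $0$ otherwise.

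### 1.1 Certificates and the linear bound

A *certificate* for an input $x$ is a set $C\subseteq V$ such that $f(y)=f(x)$ for every $y$ that agrees with $x$ on $C$. A *certificate map* chooses a certificate $C(x)$ for every input $x$. A variable that is pivotal at $x$ lies in every certificate for $x$. For monotone functions there is a converse.

**Observation 1.1** (Nisan [10]). *If $f$ is monotone, then every input has a certificate of size at most $s(f)$.*

*Proof.* Suppose $f(x)=1$, and let $y\le x$ be a minimal input with $f(y)=1$. The set $\{v: y_v=1\}$ is a certificate for $x$, and all its members are pivotal at $y$. The case $f(x)=0$ is symmetric. ∎

So the conjecture says that, when all certificates have size at most $s$, a typical input has only $o(s)$ pivotal variables.

We will work with a signed version of influence. Let $x^{v\to b}$ be the input $x$ with coordinate $v$ set to $b$, and put
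$$D_vf(x):=f(x^{v\to1})-f(x^{v\to-1}),\qquad L(f):=\sum_{v\in V}\big|\mathbb E[D_vf]\big|.$$
The number $L(f)$ is the sum of the absolute level-one Fourier coefficients of $2f-1$. If $f$ is monotone, then $D_vf(x)$ indicates whether $v$ is pivotal at $x$, so $L(f)=I(f)$.

### 1.2 Previous work

**Small certificates on one side.** Boppana [3] showed that a DNF or CNF formula of width $k$ has total influence at most $2k$, and that one of size $M$ has total influence $O(\log M)$. Amano [1] improved the first bound to $k$, using the random-order algorithm of Paturi, Pudlák, and Zane [14]. Scheder and Tan [16] refined this in terms of the density of the formula. These bounds have the right order even for monotone formulas, as the tribes function shows. A proof of the conjecture must therefore use the certificates for both values of $f$.

**Decision trees.** The closest earlier result is due to O'Donnell and Servedio [13]: a monotone function with a decision tree of depth $D$ satisfies $I(f)\le\sqrt D$. If all $0$-inputs have certificates of size at most $s_0$, and all $1$-inputs have certificates of size at most $s_1$, then there is a decision tree of depth at most $s_0s_1$ (see [2, 4, 17]). Together these give $I(f)\le\sqrt{s_0s_1}$, which is again linear in $s(f)$. I know of no earlier bound that improves on $I(f)\le s(f)$ by more than a constant factor.

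**Lower bounds.** The best example recorded in [11] comes from [13] and has $I(f)\approx s(f)^{0.61}$.

### 1.3 Our contribution

**Theorem 1.2** (The Servedio–Tan conjecture). *Every monotone function $f$ with $s(f)\ge2$ satisfies*
$$I(f)\le\frac{64\,s(f)}{\sqrt{\log s(f)}}.$$

By Observation 1.1, this is a special case of the next theorem. That theorem does not assume monotonicity, and it needs the certificates to be small only in mean square.

**Theorem 1.3** (All Boolean functions). *Let $f:\{-1,1\}^V\to\{0,1\}$ have a certificate map $C$. Let $s_0,s_1\ge2$ be real numbers such that, for uniformly random $x$,*
$$\mathbb E\big[\,|C(x)|^2\cdot[f(x)=b]\,\big]\le s_b^2\qquad(b=0,1).$$
*Then*
$$L(f)\le64\sqrt{\frac{s_0s_1}{\log\min(s_0,s_1)}}.$$

Three other linear bounds improve by the same kind of factor.

**Corollary 1.4.** *Let $f$ be monotone.*

1. *If $f$ has a DNF with at most $M$ terms and a CNF with at most $M$ clauses, then $I(f)\le 64(\log M+3)/\sqrt{\log(\log M+3)}$.*
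2. *If $f$ has degree $d\ge2$ as a real multilinear polynomial, then $I(f)\le64\,d/\sqrt{\log d}$.*
3. *Let $F(p)$ be the probability that $f=1$ when each variable equals $1$ independently with probability $p$. If $s=s(f)\ge2$, then $\min(p,1-p)\,F'(p)\le32\,s/\sqrt{\log s}$ for all $0<p<1$.*

**Comparison to Scheder.** Our proof shares three things with [15]:

- the use of an order designed from the structure of the instance;
- the split into an irregular case, where certain variables are moved to the front, and a regular case;
- the change-of-measure inequality (1) below.

The accounting is different. In [15], the Kullback–Leibler divergence is the price of changing the order. Here, moving a variable to the front costs its current influence. The divergence enters in the regular case, where it shows that a limited supply of information runs out.

Other ingredients are also known. Following influences along a random revealing process is familiar from O'Donnell, Saks, Schramm, and Servedio [12] and from Eldan and Gross [5]. Lemma 3.1(b) is an averaged form of the classical fact that opposite certificates conflict [2, 4, 17]. Lemma 4.3 is the entropy proof of the level-one inequality, as in Impagliazzo, Moore, and Russell [6].

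### 1.4 How tight is the bound?

Theorem 1.2 settles the conjecture as stated, but it does not determine the largest possible value of $I(f)$ in terms of $s(f)$. Iterating the Fano plane gives monotone functions with $I(f)\ge s(f)^{0.616}$ (see Appendix A). I do not know whether $I(f)=O(s(f)^{1-\epsilon})$ holds for some $\epsilon>0$. No attempt has been made to optimize the constant $64$.

### 1.5 Organization of the paper

Section 2 explains the idea. Section 3 defines the drift and the load of a variable, and shows how they change when other variables are revealed. Section 4 constructs the order and proves Theorem 1.3. Appendix A contains the proof of Corollary 1.4 and the Fano example.

## 2 Overview of the method

### 2.1 Changing the order and changing the measure

Let $f$ be monotone. Draw a uniformly random input and reveal its coordinates one at a time, choosing each variable on the basis of what has been seen. Just before revealing a variable, record its influence in the current restricted function. Until a variable is revealed, its influence is a martingale. Hence the recorded numbers have expected sum $I(f)$, whatever rule we use.

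A uniformly random order can be generated by *sweeps*. In a sweep, every remaining variable is revealed with probability $1/2$. This halves the expected remaining influence, and it also halves the expected unrevealed part of a certificate. Certificates of size $s$ therefore last for about $\log s$ sweeps.

We will show that, if $I(f)$ is close to $s$, then under a suitable order each of these sweeps reveals a noticeable amount of information about $f(x)$. The tool for this is the inequality behind [15]. Let $P$ and $Q$ be distributions on a finite set, where $Q$ has full support, and let $X$ be a real function on that set. Jensen's inequality gives
$$\mathbb E_Q\big[e^X\big]\ \ge\ \mathbb E_P\Big[e^{X-\ln(P/Q)}\Big]\ \ge\ e^{\mathbb E_P[X]-\mathrm{KL}(P\|Q)},\tag{1}$$
where $\mathrm{KL}(P\|Q):=\mathbb E_P[\ln(P/Q)]$.

### 2.2 A good order: a rough sketch

Suppose $f$ is roughly balanced and $I(f)\approx\beta s$. Let $h_v$ denote, roughly, the probability that $v$ lies in the certificate. The $h_v$ sum to at most $s$, so on average a variable has influence at least about $\beta h_v$.

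In the *regular case*, every variable has at least that much influence. A certificate for $0$ always meets a certificate for $1$, which gives $\sum_vh_v^2=\Omega(1)$. The squared influences then sum to $\Omega(\beta^2)$. By (1), a sweep reveals $\Omega(\beta^2)$ units of information about $f(x)$. Since $f(x)$ is a single bit, this can go on for only $O(1/\beta^2)$ sweeps. Comparing with the $\log s$ sweeps available suggests $\beta=O(1/\sqrt{\log s})$.

In the *irregular case*, some variables have influence much smaller than $\beta h_v$. The certificates might meet only in those variables, and then the argument above fails. We pull such variables to the front of the order. This uses up proportionally more certificate than influence, so it can only help. We keep pulling until the function is regular, and only then do we sweep.

A single threshold $\beta$ would lose a factor of $\sqrt{\log\log s}$. We avoid this loss by working in phases and doubling $\beta$ from one phase to the next.

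## 3 Restrictions, drift, and load

From now on, $f$, $C$, $s_0$, and $s_1$ are as in Theorem 1.3. Negating a variable changes neither $L(f)$ nor the sizes of certificates. We may therefore assume that $\mathbb E[D_vf]\ge0$ for all $v$.

### 3.1 Drift and load

A *restriction* $\rho$ assigns values to some of the variables. The others are *free*, and form the set $V(\rho)$. We write $\Pr_\rho$ and $\mathbb E_\rho$ for the uniform distribution on the inputs that agree with $\rho$. For $b\in\{0,1\}$, let
$$\mu_b(\rho):=\Pr\nolimits_\rho[f(x)=b].$$
We call $\rho$ *undecided* if $\mu_0(\rho)\mu_1(\rho)>0$, and *decided* otherwise. The *entropy* of $\rho$ is
$$\eta(\rho):=-\mu_0(\rho)\ln\mu_0(\rho)-\mu_1(\rho)\ln\mu_1(\rho)\ \in\ [0,\ln2].$$

For a free variable $v$, define
$$a_v(\rho):=\mathbb E_\rho[D_vf]=2\,\mathbb E_\rho[f(x)\,x_v],$$
$$c_v^b(\rho):=\Pr\nolimits_\rho[f(x)=b\text{ and }v\in C(x)],\qquad h_v(\rho):=\sqrt{c_v^0(\rho)\,c_v^1(\rho)}.$$
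We call $a_v$ the *drift* of $v$ and $h_v$ its *load*. The map $C$ is always the original certificate map; it is not recomputed after a restriction. The totals are
$$A(\rho):=\sum_{v\in V(\rho)}a_v(\rho),\qquad H(\rho):=\sum_{v\in V(\rho)}h_v(\rho).$$
For the empty restriction we have $A(\emptyset)=L(f)$. Under other restrictions, drifts may be negative if $f$ is not monotone. This will cause no difficulty.

**Lemma 3.1.** *For every restriction $\rho$, the following hold.*

*(a) $a_v(\rho)\le2h_v(\rho)$ for every $v\in V(\rho)$.*

*(b) $\sum_{v\in V(\rho)}h_v(\rho)^2\ge\mu_0(\rho)\mu_1(\rho)$.*

*Proof.* (a) Flipping $v$ is a bijection between the $0$-inputs and the $1$-inputs that agree with $\rho$ and at which $v$ is pivotal. A pivotal variable lies in every certificate. So for each $b$,
$$|a_v(\rho)|\le\Pr\nolimits_\rho[v\text{ is pivotal}]=2\Pr\nolimits_\rho[v\text{ is pivotal and }f(x)=b]\le2c_v^b(\rho).$$
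Take the geometric mean over $b=0,1$.

(b) Draw $x$ and $y$ independently from $\Pr_\rho$, and suppose that $f(x)=0$ and $f(y)=1$. Then $x$ and $y$ differ on some $v\in C(x)\cap C(y)$. Otherwise, one input would agree with $x$ on $C(x)$ and with $y$ on $C(y)$, and $f$ would take both values on it. Since $x_v\ne y_v$, the variable $v$ is free. A union bound over $v$ gives
$$\mu_0(\rho)\mu_1(\rho)\le\sum_{v\in V(\rho)}c_v^0(\rho)\,c_v^1(\rho).\qquad∎$$

### 3.2 Revealing variables

To *reveal* a set $S\subseteq V(\rho)$ means to extend $\rho$ by uniformly random values on $S$.

**Lemma 3.2.** *Let $\rho'$ arise from $\rho$ by revealing a fixed set $S\subseteq V(\rho)$. Then $\mathbb E[\eta(\rho')]\le\eta(\rho)$, and every $v\in V(\rho)\setminus S$ satisfies*
$$\mathbb E[a_v(\rho')]=a_v(\rho),\qquad\mathbb E[h_v(\rho')]\le h_v(\rho).$$

*Proof.* Each of $\mu_b$, $a_v$, and $c_v^b$ is the conditional expectation of a fixed function of $x$. Revealing $S$ therefore preserves each of them in expectation. The claim about $\eta$ follows from the concavity of entropy. The claim about $h_v$ follows from Cauchy–Schwarz:
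$$\mathbb E\sqrt{c_v^0(\rho')\,c_v^1(\rho')}\le\sqrt{\mathbb E[c_v^0(\rho')]\ \mathbb E[c_v^1(\rho')]}.\qquad∎$$

## 4 A sublinear bound

### 4.1 The irregular case

Fix a threshold $\beta>0$.

**Definition 4.1.** A free variable $v$ is *$\beta$-cheap* under $\rho$ if $a_v(\rho)\le\beta h_v(\rho)$. The restriction $\rho$ is *$\beta$-regular* if no free variable is $\beta$-cheap.

We use two kinds of steps. A *pull* reveals one $\beta$-cheap variable. A *sweep* tosses a fair coin for every variable in $V$, and reveals the free variables whose coin shows heads. We track the *surplus*
$$Y(\rho):=A(\rho)-\beta H(\rho)=\sum_{v\in V(\rho)}\big(a_v(\rho)-\beta h_v(\rho)\big).$$

**Lemma 4.2.** *If $\rho'$ arises from $\rho$ by a pull, then $\mathbb E[Y(\rho')]\ge Y(\rho)$. If it arises by a sweep, then $\mathbb E[Y(\rho')]\ge Y(\rho)/2$.*

*Proof.* By Lemma 3.2, revealing a fixed set $S$ gives
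$$\mathbb E[Y(\rho')]\ge\s\sum_{v\in V(\rho)\setminus S}\big(a_v(\rho)-\beta h_v(\rho)\big).$$
In a pull, the only term of $Y(\rho)$ missing from this sum is at most $0$. In a sweep, $S$ is independent of the revealed values, and each term is present with probability $1/2$. ∎

### 4.2 The regular case

We first bound from below the information gained by revealing a set.

**Lemma 4.3.** *Let $\rho$ be undecided, and let $\rho'$ arise from $\rho$ by revealing a fixed set $S\subseteq V(\rho)$. Then*
$$\eta(\rho)-\mathbb E[\eta(\rho')]\ \ge\ \frac{1}{8\mu_0(\rho)\mu_1(\rho)}\sum_{v\in S}a_v(\rho)^2.$$

*Proof.* Write $\mu_b=\mu_b(\rho)$ and $a_v=a_v(\rho)$. Let $Q$ be the uniform distribution on $\{-1,1\}^S$. Let $P_b$ be the distribution of $x|_S$ under $\Pr_\rho$, conditioned on $f(x)=b$. For $z\in\{-1,1\}^S$, write $\rho z$ for the corresponding extension of $\rho$. Bayes' rule gives $P_b(z)/Q(z)=\mu_b(\rho z)/\mu_b$. Hence
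$$\sum_{b}\mu_b\,\mathrm{KL}(P_b\|Q)=\sum_b\sum_zQ(z)\,\mu_b(\rho z)\ln\frac{\mu_b(\rho z)}{\mu_b}=\eta(\rho)-\mathbb E[\eta(\rho')].\tag{2}$$

Fix $b$ and put $m_v:=\mathbb E_{P_b}[z_v]$ for $v\in S$. Since $\mathbb E_\rho[f(x)x_v]=a_v/2$ and $\mathbb E_\rho[x_v]=0$, we have $m_v=\pm a_v/(2\mu_b)$. Apply (1) with $P=P_b$ and $X(z)=\sum_{v\in S}m_vz_v$. Using $\ln\cosh t\le t^2/2$, we obtain
$$\mathrm{KL}(P_b\|Q)\ \ge\ \sum_{v\in S}m_v^2-\sum_{v\in S}\ln\cosh m_v\ \ge\ \frac12\sum_{v\in S}m_v^2\ =\ \frac1{8\mu_b^2}\sum_{v\in S}a_v^2.$$
Insert this into (2), and use $1/\mu_0+1/\mu_1=1/(\mu_0\mu_1)$. ∎

**Lemma 4.4.** *Let $\rho$ be undecided and $\beta$-regular, and let $\rho'$ arise from $\rho$ by a sweep. Then*
$$\mathbb E[\eta(\rho')]\le\eta(\rho)-\frac{\beta^2}{16}.$$

*Proof.* By regularity, $a_v(\rho)>\beta h_v(\rho)\ge0$ for all free $v$. Lemma 3.1(b) then gives
$$\sum_{v\in V(\rho)}a_v(\rho)^2\ge\beta^2\mu_0(\rho)\mu_1(\rho).$$
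Now average Lemma 4.3 over the set $S$ revealed by the sweep, which contains each free variable with probability $1/2$. ∎

### 4.3 Using pulls and sweeps to define an order

Fix an arbitrary ordering of $V$ for breaking ties. For a positive integer $T$, the following procedure is called a *$(\beta,T)$-phase*.

> **procedure** Phase$(\rho,\beta,T)$
>
> Repeat $T$ times:
> 1. While some free variable is $\beta$-cheap under the current restriction, pull the first such variable.
> 2. Perform a sweep.
>
> Return the current restriction.

Drifts and loads are re-evaluated after every pull. Each pull removes a free variable, so a phase has at most $|V|+T$ steps.

**Lemma 4.5.** *Let $\rho'$ be the result of a $(\beta,T)$-phase started at $\rho$. Then*
$$A(\rho)\le\beta H(\rho)+2^T\,\mathbb E[A(\rho')]\tag{3}$$
*and*
$$\Pr[\rho'\text{ is undecided}]\le\frac{16\ln2}{\beta^2T}\cdot[\rho\text{ is undecided}].\tag{4}$$

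*Proof.* Let $t$ count the sweeps performed so far in the phase. By Lemma 4.2, $2^tY$ is a submartingale. The number of steps is bounded, so $Y(\rho)\le2^T\,\mathbb E[Y(\rho')]$. Since $H\ge0$, we have $Y(\rho')\le A(\rho')$, and (3) follows.

Every extension of a decided restriction is decided. This proves (4) for decided $\rho$.

For undecided $\rho$, let $p_t$ be the probability that the restriction is undecided just before the $t$-th sweep. Then $p_t\ge\Pr[\rho'\text{ is undecided}]$. By Lemma 3.2, no step increases the expected entropy. Just before a sweep, the restriction is $\beta$-regular. So by Lemma 4.4, the $t$-th sweep lowers the expected entropy by at least $p_t\beta^2/16$. Entropy lies in $[0,\ln2]$, and therefore
$$T\cdot\frac{\beta^2}{16}\cdot\Pr[\rho'\text{ is undecided}]\le\ln2.\qquad∎$$

### 4.4 The load that remains

We will run several phases in succession, starting from the empty restriction. It is convenient to draw a uniformly random input $x$ and all the coins in advance, independently of each other. Revealing a variable then means reading its value from $x$.

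The *history* consists of the values read and the coins tossed so far. Each step depends only on the history and on fresh coins. Conditioned on the history, $x$ therefore has distribution $\Pr_\rho$, where $\rho$ is the current restriction.

**Lemma 4.6.** *Let $\rho$ be the restriction after a fixed sequence of phases with $t$ sweeps in total. If $2^t\le\min(s_0,s_1)$, then*
$$2^t\,\mathbb E[H(\rho)]\le\sqrt{s_0s_1\Pr[\rho\text{ is undecided}]}.$$

*Proof.* Put $q:=2^{-t}$. Let $U$ be the set of variables whose coins showed tails in all $t$ sweeps. Then $V(\rho)\subseteq U$. The set $U$ is independent of $x$, and it contains each variable independently with probability $q$. Define
$$X_b:=[f(x)=b]\cdot|C(x)\cap U|.$$

Given $x$, the number $|C(x)\cap U|$ is binomial, with second moment at most $q^2|C(x)|^2+q|C(x)|$. The hypothesis of Theorem 1.3 and Cauchy–Schwarz give $\mathbb E\big[|C(x)|\cdot[f(x)=b]\big]\le s_b$. Since $qs_b\ge1$, it follows that
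$$\mathbb E[X_b^2]\le q^2s_b^2+qs_b\le2q^2s_b^2.\tag{5}$$

Let $\mathcal F$ be the history, and put $M_b:=\mathbb E[X_b^2\mid\mathcal F]$. We use $V(\rho)\subseteq U$ and the fact that $X_b$ vanishes unless $f(x)=b$. By conditional Cauchy–Schwarz,
$$\sum_{v\in V(\rho)}c_v^b(\rho)\le\mathbb E[X_b\mid\mathcal F]\le\sqrt{M_b\,\mu_b(\rho)}.$$
Now apply Cauchy–Schwarz to the sum defining $H$. Since $\mu_0\mu_1\le1/4$, and $\mu_0\mu_1=0$ for decided restrictions,
$$H(\rho)\le\big(M_0M_1\,\mu_0(\rho)\mu_1(\rho)\big)^{1/4}\le2^{-1/2}\,M_0^{1/4}M_1^{1/4}\,[\rho\text{ is undecided}].$$
Finally, Hölder's inequality with exponents $4,4,2$, together with (5), gives
$$\mathbb E[H(\rho)]\le2^{-1/2}\,(2q^2s_0^2)^{1/4}\,(2q^2s_1^2)^{1/4}\,\Pr[\rho\text{ is undecided}]^{1/2}.$$
The right-hand side equals $q\sqrt{s_0s_1\Pr[\rho\text{ is undecided}]}$. ∎

### 4.5 Doubling the threshold

*Proof of Theorem 1.3.* Put $s:=\min(s_0,s_1)$. Let $m\ge0$ be the largest integer with $64(4^m-1)\le\log s$. Define
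$$\beta_i:=2^{\,i+1-m}\quad(0\le i\le m),\qquad T_i:=\frac{192}{\beta_i^2}=192\cdot4^{\,m-i-1}\quad(0\le i<m).$$
Start with $\rho_0:=\emptyset$. For $0\le i<m$, let $\rho_{i+1}$ be the result of a $(\beta_i,T_i)$-phase started at $\rho_i$.

The number of sweeps performed up to $\rho_i$ is $t_i:=T_0+\dots+T_{i-1}$. It satisfies
$$t_i\le t_m=64(4^m-1)\le\log s,$$
so Lemma 4.6 applies to every $\rho_i$.

We have $16\ln2/192<1/16$. Applying (4) to each phase gives $\Pr[\rho_i\text{ is undecided}]\le16^{-i}$. Lemma 4.6 now yields
$$2^{t_i}\,\mathbb E[H(\rho_i)]\le4^{-i}\sqrt{s_0s_1}\qquad(0\le i\le m).\tag{6}$$

Next, apply (3) conditionally on $\rho_i$ and take expectations. For $0\le i<m$, this gives
$$2^{t_i}\,\mathbb E[A(\rho_i)]\le\beta_i\,2^{t_i}\,\mathbb E[H(\rho_i)]+2^{t_{i+1}}\,\mathbb E[A(\rho_{i+1})].$$
At the end, $\beta_m=2$, so Lemma 3.1(a) gives $A(\rho_m)\le\beta_mH(\rho_m)$. Chaining these inequalities and using (6),
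$$L(f)=A(\rho_0)\le\sum_{i=0}^m\beta_i\,2^{t_i}\,\mathbb E[H(\rho_i)]\le\beta_0\sqrt{s_0s_1}\sum_{i=0}^m2^i4^{-i}\le2\beta_0\sqrt{s_0s_1}.$$

By the maximality of $m$, we have $64\cdot4^{m+1}>\log s$. Hence $\beta_0=2^{1-m}<32/\sqrt{\log s}$, and
$$L(f)\le64\sqrt{\frac{s_0s_1}{\log s}}.$$
This proves Theorem 1.3, and with it Theorem 1.2. ∎

## References

1. K. Amano. Tight bounds on the average sensitivity of $k$-CNF. *Theory of Computing* 7 (2011).
2. M. Blum and R. Impagliazzo. Generic oracles and oracle classes. *FOCS* 1987.
3. R. Boppana. The average sensitivity of bounded-depth circuits. *Information Processing Letters* 63 (1997).
4. H. Buhrman and R. de Wolf. Complexity measures and decision tree complexity: a survey. *Theoretical Computer Science* 288 (2002).
5. R. Eldan and R. Gross. Concentration on the Boolean hypercube via pathwise stochastic analysis. *Inventiones Mathematicae* 230 (2022).
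6. R. Impagliazzo, C. Moore, and A. Russell. An entropic proof of Chang's inequality. *SIAM Journal on Discrete Mathematics* 28 (2014).
7. G. Margulis. Probabilistic characteristics of graphs with large connectivity. *Problemy Peredachi Informatsii* 10 (1974).
8. L. Russo. On the critical percolation probabilities. *Zeitschrift für Wahrscheinlichkeitstheorie und verwandte Gebiete* 56 (1981).
9. P. Erdős and A. Hajnal. On a property of families of sets. *Acta Mathematica Academiae Scientiarum Hungaricae* 12 (1961).
10. N. Nisan. CREW PRAMs and decision trees. *SIAM Journal on Computing* 20 (1991).
11. R. O'Donnell. Open problems in analysis of Boolean functions. arXiv:1204.6447 (2012).
12. R. O'Donnell, M. Saks, O. Schramm, and R. Servedio. Every decision tree has an influential variable. *FOCS* 2005.
13. R. O'Donnell and R. Servedio. Learning monotone decision trees in polynomial time. *SIAM Journal on Computing* 37 (2007).
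14. R. Paturi, P. Pudlák, and F. Zane. Satisfiability coding lemma. *Chicago Journal of Theoretical Computer Science* (1999).
15. D. Scheder. PPSZ is better than you think. *TheoretiCS* 3 (2024), Article 5.
16. D. Scheder and L.-Y. Tan. On the average sensitivity and density of $k$-CNF formulas. *APPROX-RANDOM* 2013.
17. G. Tardos. Query complexity, or why is it difficult to separate $NP^A\cap coNP^A$ from $P^A$ by random oracles $A$? *Combinatorica* 9 (1989).

## Appendix A. Proofs from Section 1

*Proof of Corollary 1.4.*

(1) For a $1$-input $x$, let $C(x)$ be the set of variables of a term that $x$ satisfies. For a $0$-input, use a clause that $x$ violates. A term with more than $\log M+u$ variables is satisfied with probability less than $2^{-u}/M$. So the random variable
$$Z:=[f(x)=1]\cdot\max\big(0,|C(x)|-\log M\big)$$
satisfies $\Pr[Z>u]\le2^{-u}$ for all $u\ge0$. It follows that $\mathbb E[Z^2]\le2/(\ln2)^2<9$. By the triangle inequality in $L^2$, we may take $s_1=\log M+3$ in Theorem 1.3. The same argument applies to $s_0$.

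(2) Consider a certificate $\{v:y_v=1\}$ from the proof of Observation 1.1. Setting all other variables to $-1$ turns $f$ into the AND of the variables in this set. The degree of that AND equals the size of the set, and restrictions do not increase degree. So the certificate has size at most $d$. The same holds for $0$-inputs, and we apply Theorem 1.3 with $s_0=s_1=d$.

(3) By symmetry, assume $p\le1/2$. Form a random restriction $\rho$ by leaving each variable free with probability $2p$ and setting it to $-1$ otherwise. Completing $\rho$ uniformly at random produces a $p$-biased input. The Margulis–Russo formula [7, 8] states that $F'(p)$ is the expected number of pivotal variables at a $p$-biased input. Whether $v$ is pivotal does not depend on $x_v$, so
$$\mathbb E\big[I(f|_\rho)\big]=2p\,F'(p).$$
Every $f|_\rho$ is monotone and has certificates of size at most $s$. Theorem 1.3 therefore bounds the left-hand side by $64s/\sqrt{\log s}$. ∎

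**The Fano example.** Take the seven points of the Fano plane as variables, and let $g=1$ if some line has all its points equal to $1$. Every two-coloring of the Fano plane has a monochromatic line (see [9]), and any two lines meet. Hence $g=0$ if and only if some line has all its points equal to $-1$. In particular, $g$ is balanced, and every input has a certificate of size $3$.

The three lines through a point $v$ split the other six points into three pairs. The point $v$ is pivotal exactly when one of these pairs is $(1,1)$ and another is $(-1,-1)$. By inclusion–exclusion, this holds for $4^3-2\cdot3^3+2^3=18$ of the $64$ assignments. Thus $I(g)=7\cdot18/64=63/32$.

Let $g_k$ be the $k$-fold composition of $g$ on disjoint sets of variables, with intermediate outputs read as $\pm1$. Since $g$ is balanced, $I(g_k)=(63/32)^k$. Certificates compose, so $s(g_k)\le3^k$. As $\log_3(63/32)>0.616$, we conclude that $I(g_k)\ge s(g_k)^{0.616}$.
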